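\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\T{\mathbf T}
\newcommand\rH{\mathsf H^{\mathrm{vb}}}
\newcommand\rA{\mathsf A}
\newcommand\rB{\mathsf B}
\newcommand\rc{\mathsf c}
\newcommand\bmu{\boldsymbol\mu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Invariant bundles and class numbers]{Invariant bundles on weighted
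projective planes and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gholampour, Jiang and Kool which relates
stable rank 2 locally free sheaves on the stacks $\PP(a,b,c)$, $a,b,c\leq 2$, to
Hurwitz class numbers and modular forms of weight $3/2$.

For arbitrary weights, we show that a torus fixed point of the moduli space is a
graded module with three generators and one relation. Its stability, $K$-group
class and holomorphic Euler characteristic are read off from this presentation.
No charts, gluing conditions, d\'evissage or orbifold Riemann--Roch formula are
needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Euler characteristic of a moduli space of stable sheaves on a toric surface
can be found from the sheaves fixed by the torus. A.~A.~Klyachko
\cite{Kly1,Kly2} did this for rank 2 locally free sheaves on $\PP^2$ and
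obtained class numbers. A.~Gholampour, Y.~Jiang and M.~Kool \cite{GJK} extended
his result to weighted projective planes, regarded as stacks. Our aim is a
simpler proof of their theorem.

We first recall the setting of \cite[Sect.~7]{GJK}. Let $\PP=\PP(a,b,c)$,
$d=\gcd(a,b,c)$ and $m=\operatorname{lcm}(a,b,c)$. Fix a positive multiple $E$ of
$m$ and the generating sheaf $\cE=\bigoplus_{j=0}^{E-1}\O(-j)$, and put
$$
\chi_\cE(\F):=\chi(\F\otimes\cE^*)=\sum_{j=0}^{E-1}\chi(\F(j)).
$$
The \emph{modified Hilbert polynomial} of $\F$ is $t\mapsto\chi_\cE(\F(mt))$.
Dividing its linear coefficient by its quadratic coefficient gives the
\emph{slope}, and (semi)stability always refers to this slope. We define
$c_1(\F)\in\Z$ by $\det\F\cong\O(c_1(\F))$. We say $\F$ has \emph{type}
$\lambda\in\{0,\ldots,d-1\}$ if the generic stabilizer $\bmu_d$ acts on $\F$ by
the same character as on $\O(-\lambda)$.

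The stable rank 2 locally free sheaves with given $c_1$, type $\lambda$ and
$\chi_\cE=\chi$ form an open subscheme $N(c_1,\lambda,\chi)$ of F.~Nironi's
quasi-projective moduli scheme \cite{Nir}. Writing $e$ for topological Euler
characteristic, set
$$
\rH_{c_1,\lambda}(q):=\sum_{\chi}e\big(N(c_1,\lambda,\chi)\big)\,q^{\chi}.
$$

The Hurwitz class number $H(\Delta)$ counts $\mathrm{SL}_2(\Z)$-classes of
positive definite integral binary quadratic forms of discriminant $-\Delta$, with
multiples of $X^2+Y^2$ counting $\frac12$ and multiples of $X^2+XY+Y^2$ counting
$\frac13$. Let $\sigma_0(l)$ be the number of positive divisors of $l$, taken to
be $0$ if $l\notin\Z$. We abbreviate
\begin{gather*}
\rA_0(q):=\sum_{l\geq1}3\Big(H(4l)-\frac12\sigma_0(l)\Big)q^{-l},\qquad
\rA_1(q):=\sum_{l\geq1}3H(4l-1)\,q^{\frac14-l},\\
\rB(q):=\sum_{l\geq1}H(8l-1)\,q^{\frac18-l},
\end{gather*}
and we write $[n]\in\{0,1\}$ for the parity of an integer $n$.

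\begin{theorem}[Klyachko]\label{Klyachko}
For $\PP^2$ and $E=1$ we have
$\rH_{c_1,0}(q)=q^{\frac14c_1^2+\frac32c_1+2}\,\rA_{[c_1]}(q)$.
\end{theorem}

\begin{theorem}[Gholampour--Jiang--Kool {\cite[Thm.~1.2]{GJK}}]\label{intro}
Let $E=2$.
\begin{enumerate}[i)]
\item On $\PP(1,1,2)$, the series
$q^{-(\frac14c_1^2+\frac52c_1+6)}\,\rH_{c_1,0}(q)$ is $2\rB(q^2)$ for odd $c_1$.
For even $c_1$ it is
$$
\sum_{l\geq1}\Big(H(4l)+2H(l)-\frac12\sigma_0(l)\Big)q^{-l}
-\sum_{l\geq1}\sigma_0(l)\,q^{-4l}.
$$
\item On $\PP(1,2,2)$,
$$
\rH_{c_1,0}(q)=q^{\frac18c_1^2+\frac32c_1+4}\cdot
\begin{cases}
q^{\frac14}\rB(q) & \text{if $c_1$ is odd},\\
q^{\frac12}\rA_1(q^2)+\rA_0(q^2) & \text{if } c_1\equiv0 \bmod 4,\\
\rA_1(q^2)+q^{\frac12}\rA_0(q^2) & \text{if } c_1\equiv2 \bmod 4.
\end{cases}
$$
\item On $\PP(2,2,2)$, the series $\rH_{c_1,\lambda}(q)$ vanishes for odd $c_1$.
For even $c_1$ it is the series of Theorem \ref{Klyachko} for first Chern class
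$\frac{c_1}2+\lambda$.
\item Suppose $\sigma_0$ does not occur in the answer, i.e.~$c_1$ is odd in i) or
ii), or $\frac{c_1}2+\lambda$ is an odd integer in iii). Then every semistable
rank 2 locally free sheaf with invariants $c_1,\lambda$ is stable. Moreover,
substitute $q^{-\frac12}$ for $q$ in i), and $q^{-1}$ for $q$ in ii) and iii).
Up to a power of $q=e^{2\pi i\tau}$, the resulting series is the holomorphic part
of a modular form of weight $\frac32$.
\end{enumerate}
\end{theorem}

The proof in \cite{GJK} describes equivariant sheaves on three orbifold charts,
derives gluing conditions, and sorts the rank 2 solutions into three classes. It
then finds $K$-group classes by equivariant d\'evissage, reduces stability to
equivariant subsheaves by extending a result of \cite{Koo}, and applies
To\"en's Riemann--Roch formula on the inertia stack. The final count of quadratic
forms with parity conditions has thirteen cases. The later work of W.~Wang
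\cite{Wan} and P.~Kundu \cite{Kun} on other toric stacks also proceeds by charts
and gluing.

We work instead on $\C^3\setminus\{0\}$, where the weights only affect the
grading. We prove that each fixed point has a resolution
\begin{equation}\label{res}
0\longrightarrow\O(n)\xrightarrow{\ (x_1^{k_1},\,x_2^{k_2},\,x_3^{k_3})\ }
\O(n+w_1)\oplus\O(n+w_2)\oplus\O(n+w_3)\longrightarrow\F\longrightarrow0.
\end{equation}
Stability is then decided by the lowest degree of a generator, and $\chi_\cE$ is
found by counting monomials. The parity conditions are handled by permuting the
$w_i$. Along the way we recover the formula \cite[Thm.~7.10]{GJK} for arbitrary
weights and $K$-group classes (Theorem \ref{count}), as well as Theorem
\ref{Klyachko}. The description of all equivariant coherent sheaves in
\cite{GJK} is neither used nor reproved.

The ingredients have precedents. On $\PP^2$ the resolution \eqref{res} is due to
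T.~Kaneyama \cite{Kan}, and M.~Perling \cite{Per} extended it to smooth toric
surfaces using the homogeneous coordinate ring. The three lines in the proof of
Proposition \ref{fixed} are Klyachko's filtrations \cite{Kly1}, for which
N.~Ilten and H.~S\"u\ss{} \cite{IS} give a version on toric stacks. The group $G$
in that proof is the usual device for making an invariant simple sheaf
equivariant (cf.~\cite{Kly1,Koo}). Lemma \ref{triangles} and the substitution
proving it go back to L.~J.~Mordell \cite{Mor} and Klyachko \cite{Kly2}; see
C.~O'Sullivan \cite{OSu} for another approach. We prove what we need from these
works. Apart from textbook facts and the existence of the moduli schemes, we
quote only torus localization \cite{BB} and D.~Zagier's theorem \cite{Zag}, both
of which are also used in \cite{GJK}.

\medskip
\noindent\textbf{Convention.} The ground field is $\C$. The weights
$(a_1,a_2,a_3):=(a,b,c)$ are arbitrary until Section 4.2. For $w\in\Z^3$ we write
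$|w|:=w_1+w_2+w_3$.

\section{Weighted projective planes}

\subsection{Graded modules}
Let $S=\C[x_1,x_2,x_3]$ with $\deg x_i=a_i$ and let $U=\C^3\setminus\{0\}$. A
sheaf on $\PP=[U/\C^*]$ is a $\C^*$-equivariant sheaf on $U$. For locally free
$\F$, the graded $S$-module
$$
M(\F):=H^0(U,\F)=\bigoplus_{j\in\Z}H^0(\PP,\F(j))
$$
is finitely generated and torsion free. Its associated sheaf restricts to $\F$ on
$U$, so $\F\mapsto M(\F)$ is fully faithful. We have $H^0(U,\O)=S$ and
$H^1(U,\O)=0$. Every line bundle on $\PP$ is some $\O(n)$, and by the syzygy
theorem every coherent sheaf has a finite resolution by sums of line bundles.

\begin{lemma}\label{gerbe}
The functor $\F\mapsto\F(\lambda)$ identifies sheaves of type $\lambda$ on $\PP$
with sheaves on $\PP'=\PP(\frac ad,\frac bd,\frac cd)$, also in families. It
preserves modified Hilbert polynomials if we use $E/d$ on $\PP'$, and it changes
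$c_1$ into $(c_1+\lambda\rk\F)/d$.
\end{lemma}
\begin{proof}
Sheaves of type $0$ are $(\C^*/\bmu_d)$-equivariant sheaves on $U$, i.e.~sheaves
on $\PP'$, and $\O_\PP(dn)$ corresponds to $\O_{\PP'}(n)$. Cohomology on $\PP$ is
the $\C^*$-invariant part of cohomology on $U$. So it agrees with cohomology on
$\PP'$ in type $0$ and vanishes in the other types. Hence only
$j=\lambda,\lambda+d,\ldots,\lambda+E-d$ contribute to $\chi_\cE(\F(mt))$, and
their sum is the modified Hilbert polynomial on $\PP'$.
\end{proof}

\subsection{Hilbert polynomials and stability}
Put $p(n):=\chi_\cE(\O(n))$. This function is a polynomial on each residue class
modulo $m$, so it is determined by its values for $n\gg0$. For such $n$, Serre
vanishing gives $p(n)=\dim S_n+\cdots+\dim S_{n+E-1}$, which is the coefficient
of $z^{n+E-1}$ in
$$
R(z):=\frac{1+z+\cdots+z^{E-1}}{(1-z^a)(1-z^b)(1-z^c)}.
$$

\begin{lemma}\label{stab}
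Let $\F$ be a rank 2 locally free sheaf of type $\lambda$ and let $-r$ be the
lowest degree occurring in $M(\F)$. Then $\F$ is stable if and only if
$2r<c_1(\F)$, and semistable if and only if $2r\leq c_1(\F)$.
\end{lemma}
\begin{proof}
Note that $r$ is the largest integer with $\Hom(\O(r),\F)\neq0$. Lemma
\ref{gerbe} replaces $r$ and $c_1$ by $(r+\lambda)/d$ and $(c_1+2\lambda)/d$, so
we may assume $d=1$. Then a number $\zeta\neq1$ is a root of at most two of the
three factors in the denominator of $R$. If it is a root of one, it is also a
root of the numerator. So $R$ has a triple pole at $1$, and its other poles are
simple and lie at $m$-th roots of unity. Partial fractions give
$$
p(n)=\alpha n^2+\beta n+\varepsilon(n),\qquad \alpha>0,\quad
\varepsilon(n+m)=\varepsilon(n).
$$
Therefore
$$
\chi_\cE(\G(mt))=\alpha\rk(\G)\,m^2t^2+\big(2\alpha\,c_1(\G)+\beta\rk(\G)\big)mt
+\mathrm{const}
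$$
for line bundles $\G$, and hence by additivity for all coherent $\G$. The slope
is thus a strictly increasing function of $c_1/\rk$. A rank 1 subsheaf
$\G\subset\F$ has double dual $\O(c_1(\G))\subset\F$, so the largest possible
value of $c_1(\G)$ is $r$.
\end{proof}

\section{Invariant rank 2 sheaves on weighted projective planes}

The torus $\T=\C^{*3}$ acts on $U$, and hence on $\PP$, by scaling the
coordinates. We call a sheaf $\F$ on $\PP$ \emph{invariant} if $t^*\F\cong\F$ for
all $t\in\T$.

\begin{definition}
A \emph{triangle} is an ordered triple $w\in\Z_{>0}^3$ with $2\max_i w_i<|w|$.
For any $n\in\Z$ and $w\in\Z^3_{>0}$ with $a_i\mid w_i$ for all $i$, let
$\F_{n,w}$ be the cokernel in \eqref{res}, where $k_i:=w_i/a_i$.
\hfill$\oslash$
\end{definition}

\begin{lemma}\label{examples}
The sheaves $\F_{n,w}$ are invariant, locally free of rank 2 and pairwise
non-isomorphic. The sheaf $\F_{n,w}$ has $c_1=2n+|w|$ and type
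$\lambda\equiv-n\bmod d$. It is stable if and only if $w$ is a triangle.
\end{lemma}
\begin{proof}
The $x_i^{k_i}$ have no common zero on $U$, so the cokernel is locally free.
Pulling back by $t\in\T$ rescales them, which is undone by rescaling the three
summands. The type and $c_1$ are clear from \eqref{res}. Since $H^1(U,\O)=0$,
\begin{equation}\label{module}
M(\F_{n,w})=\frac{Ss_1\oplus Ss_2\oplus Ss_3}
{S\,(x_1^{k_1}s_1+x_2^{k_2}s_2+x_3^{k_3}s_3)},\qquad \deg s_i=-n-w_i.
\end{equation}
The second Fitting ideal of this module is $(x_1^{k_1},x_2^{k_2},x_3^{k_3})$. It
determines $w$, and then $c_1$ determines $n$. Finally, Lemma \ref{stab} applies
with $r=n+\max_iw_i$.
\end{proof}

\begin{proposition}\label{fixed}
Every invariant stable rank 2 locally free sheaf $\F$ on $\PP$ is isomorphic to
some $\F_{n,w}$.
\end{proposition}
\begin{proof}
Let $M=M(\F)$. Consider the group $G$ of pairs $(t,\phi)$, where $t\in\T$ and
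$\phi$ is a degree preserving $\C$-linear automorphism of $M$ satisfying
$\phi(x_is)=t_ix_i\phi(s)$ for all $i$ and $s\in M$. If $M$ has generators and
relations in degrees $\leq D$, then $G$ is the closed subgroup of
$\T\times\prod_{j\leq D}\mathrm{GL}(M_j)$ defined by these equations in degrees
$\leq D$, and it acts algebraically on every $M_j$. The projection $G\to\T$ is
surjective because $\F$ is invariant. Its kernel is the group $\C^*$ of scalars
because stable sheaves are simple. Being an extension of a torus by a torus, $G$
is a torus.

Hence $M$ and $M':=M[(x_1x_2x_3)^{-1}]\supset M$ are direct sums of weight spaces
for $G$. Any two weights of $M'$ agree on the scalars. So they differ by a
character of $\T$, that is, by the weight of a unique Laurent monomial $x^\nu$.
For any non-zero weight space $V\subset M'$ we obtain
$$
M'=\bigoplus_{\nu\in\Z^3}x^\nu V,\qquad
M=\bigoplus_{\nu\in\Z^3}(M\cap x^\nu V).
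$$
In particular $\dim V=\rk\F=2$. Since $G$ contains the one-parameter group which
defines the grading of $M$, the space $V$ lies in a single degree.

A non-zero $v\in V$ is a rational section of $\F$ on $U$, regular away from the
coordinate planes. Let $o_i(v)\in\Z$ be its order of vanishing along $x_i=0$. A
rational section is regular when it has no pole along any divisor, so
\begin{equation}\label{orders}
x^\nu v\in M\iff \nu_i+o_i(v)\geq0\ \text{ for } i=1,2,3.
\end{equation}
The conditions $o_i\geq j$ define a chain of subspaces of the plane $V$, so $o_i$
takes at most two values. After replacing $V$ by a monomial multiple, each $o_i$
has minimum $0$. Then there are integers $k_i\geq0$ and lines $L_i\subset V$ such
that $o_i=k_i$ on $L_i\setminus\{0\}$ and $o_i=0$ outside $L_i$.

Suppose there are at most two distinct lines among the $L_i$ with $k_i>0$. Choose
a basis $v,v'$ of $V$ having these lines among its axes. Then
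$o_i(\xi v+\xi'v')=\min(o_i(v),o_i(v'))$ for all $i$ and all $\xi,\xi'\in\C^*$.
By \eqref{orders} we get $M=S\,x^{-o(v)}v\oplus S\,x^{-o(v')}v'$, where
$o=(o_1,o_2,o_3)$. This is impossible because $\F$ is simple.

So all $k_i$ are positive and the three lines are distinct. Choose non-zero
$v_i\in L_i$ with $v_1+v_2+v_3=0$. The elements $s_i:=x_i^{-k_i}v_i$ lie in $M$
and satisfy $\sum_ix_i^{k_i}s_i=0$. They generate $M$. Indeed, let
$0\neq x^\nu v\in M$. If $v\in L_i$, then $x^\nu v\in Ss_i$ by \eqref{orders}. If
$v$ lies on none of the lines, then all $\nu_i\geq0$ and $x^\nu v\in Sv_1+Sv_2$.

Since $M$ has rank 2, every relation between the $s_i$ is a rational function
times the one above. This function is a polynomial because the $x_i^{k_i}$ have
no common factor. Thus $M$ is the module \eqref{module}, with $w_i=a_ik_i$ and
$-n$ the degree of $V$.
\end{proof}

For $\rc\in K_0(\PP)_\Q$, let $N(\rc)$ be the moduli scheme of stable rank 2
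locally free sheaves of class $\rc$.

\begin{theorem}\label{count}
Let $W$ be the set of triangles $w$ with $a\mid w_1$, $b\mid w_2$, $c\mid w_3$.
Then $e(N(\rc))$ is the number of $(n,w)\in\Z\times W$ with
$\sum_i[\O(n+w_i)]-[\O(n)]=\rc$. Moreover,
$$
\rH_{c_1,\lambda}(q)=
\sum_{\substack{(n,w)\in\Z\times W\\ 2n+|w|=c_1,\ n\equiv-\lambda\bmod d}}
q^{\,p(n+w_1)+p(n+w_2)+p(n+w_3)-p(n)}.
$$
\end{theorem}
\begin{proof}
Let $N$ be $N(\rc)$ or $N(c_1,\lambda,\chi)$. Pull-back by $t\in\T$ fixes each
$\O(n)$, so it preserves $K$-group classes, types and stability. Applied to
families, it defines an action of $\T$ on $N$. A torus action on a
quasi-projective scheme satisfies $e(N)=e(N^\T)$ \cite{BB}. By Lemma
\ref{examples} and Proposition \ref{fixed}, the closed points of $N^\T$
correspond bijectively to the $(n,w)\in\Z\times W$ for which $\F_{n,w}$ has the
prescribed invariants. Being countable and of finite type over $\C$, the scheme
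$N^\T$ is finite, so $e(N^\T)$ is the number of these pairs. The invariants of
$\F_{n,w}$ are given by \eqref{res}.
\end{proof}

\begin{remark}
To compare with \cite[Prop.~7.6, Thm.~7.10]{GJK}, relabel the $w_i$ cyclically
and put $u=-n-|w|$, $g=[\O(-1)]$. Our expression for the class of $\F_{n,w}$
differs from the one given there by $2g^u\prod_i(1-g^{w_i})$. This is zero
because the Koszul complex of the $x_i^{k_i}$ is exact on $U$.
\end{remark}

\section{Generating functions}

\subsection{Triangles and class numbers}
Consider the symmetric function
$$
\Delta(w):=2\sum_{i<j}w_iw_j-\sum_iw_i^2=4w_1w_2-(w_1+w_2-w_3)^2.
$$
It enters through the following identity. If $f$ is a quadratic polynomial with
leading coefficient $\alpha$ and $c_1=2n+|w|$, then
\begin{equation}\label{quad}
\sum_{i=1}^3f(n+w_i)-f(n)=2f\Big(\frac{c_1}2\Big)-\frac\alpha2\,\Delta(w).
\end{equation}
Indeed, the constant and linear terms of $f$ contribute equally to both sides,
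and for $f(n)=n^2$ the identity says
$\sum_iw_i^2=\frac12|w|^2-\frac12\Delta(w)$.

Let $\kappa(\Delta)$ be the number of triangles with $\Delta(w)=\Delta$.

\begin{lemma}\label{triangles}
Every triangle has $\Delta(w)>0$, and
$\kappa(\Delta)=3H(\Delta)-\frac32\sigma_0(\Delta/4)$ for all $\Delta>0$.
\end{lemma}
\begin{proof}
The substitution $(A,B,C)=(w_1,\,w_1+w_2-w_3,\,w_2)$ is a bijection from
triangles with $w_1\leq w_2\leq w_3$ to integer triples with $0<B\leq A\leq C$,
and $\Delta(w)=4AC-B^2>0$. The triangle has $6$, $3$ or $1$ distinct reorderings
according as none, one or both of $B\leq A$ and $A\leq C$ are equalities.

By Gauss reduction, each class of positive definite forms contains exactly one
form $AX^2+BXY+CY^2$ such that $|B|\leq A\leq C$, with $B\geq0$ if $|B|=A$ or
$A=C$. So in the three cases above, the forms $(A,\pm B,C)$ together contribute
$2$, $1$ or $\frac13$ to $H(\Delta)$. The remaining reduced forms have $B=0$,
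$A\leq C$ and $AC=\Delta/4$, and they contribute $\frac12\sigma_0(\Delta/4)$.
\end{proof}

\begin{lemma}\label{parity}
We have $\Delta(w)\equiv-|w|^2\bmod 4$. The triangles with $\Delta(w)=\Delta$
have the following parities.
\begin{enumerate}[i)]
\item If $\Delta\equiv3\bmod8$, all $w_i$ are odd.
\item If $\Delta\equiv7\bmod8$, exactly one $w_i$ is odd, and each $i$ occurs for
$H(\Delta)$ triangles.
\item If $\Delta=4l$, then $\kappa(l)$ triangles have all $w_i$ even. In the
others exactly one $w_i$ is even, and each $i$ occurs for
$\frac13(\kappa(4l)-\kappa(l))$ triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
Use symmetry and $\Delta(w)=4w_1w_2-(w_1+w_2-w_3)^2$. Three odd entries give
$\Delta\equiv3\bmod 8$, one odd entry gives $\Delta\equiv7\bmod 8$, and zero or
two odd entries give $\Delta\equiv0\bmod4$. The counts follow from Lemma
\ref{triangles} and $\Delta(2w)=4\Delta(w)$, because permuting the entries
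preserves both $\Delta$ and the set of triangles.
\end{proof}

\subsection{Small weights}
We evaluate Theorem \ref{count} in three cases with $d=1$. The sum then runs over
all $w\in W$ with $|w|\equiv c_1\bmod2$, or equivalently
$\Delta(w)\equiv c_1\bmod 2$, and $n=\frac12(c_1-|w|)$.

\medskip
\noindent\textbf{Example 1.} For $\PP^2$ and $E=1$ we have
$p(n)=\frac12(n+1)(n+2)$, and $W$ contains all triangles. By \eqref{quad}, the
exponent of $q$ is
$$
\tfrac14c_1^2+\tfrac32c_1+2-\tfrac14\Delta(w).
$$
Together with Lemma \ref{triangles}, this proves Theorem \ref{Klyachko}.

\medskip
\noindent\textbf{Example 2.} For $\PP(1,1,2)$ and $E=2$ we have $R(z)=(1-z)^{-3}$,
so $p(n)=\frac12(n+2)(n+3)$. By \eqref{quad}, the exponent is
$$
\tfrac14c_1^2+\tfrac52c_1+6-\tfrac14\Delta(w).
$$
The set $W$ consists of the triangles with $w_3$ even, and Lemma \ref{parity}
counts them. For odd $c_1$, only $\Delta=8l-1$ occurs, with multiplicity
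$2H(8l-1)$. For even $c_1$, the value $\Delta=4l$ occurs with multiplicity
$$
\tfrac13\kappa(4l)+\tfrac23\kappa(l)
=H(4l)-\tfrac12\sigma_0(l)+2H(l)-\sigma_0(l/4).
$$

\medskip
\noindent\textbf{Example 3.} For $\PP(1,2,2)$ and $E=2$ we have
$R(z)=(1+z)^2(1-z^2)^{-3}$. Hence $p(2j)=(j+1)(j+2)$ and $p(2j-1)=(j+1)^2$, that
is,
$$
p(n)=\tfrac14(n+2)(n+4)+\tfrac14[n].
$$
The set $W$ consists of the triangles with $w_2,w_3$ even, so
$w_1\equiv c_1\bmod2$. By \eqref{quad}, the exponent is
$$
\tfrac18c_1^2+\tfrac32c_1+4-\tfrac18\Delta(w)+\tfrac14\big([n]+[n+w_1]\big).
$$
For odd $c_1$ the last term is $\frac14$. By Lemma \ref{parity}, only
$\Delta=8l-1$ occurs, with multiplicity $H(8l-1)$.

For even $c_1$ we have $w=2w'$, where $w'$ is an arbitrary triangle, and
$n\equiv\frac{c_1}2+\Delta(w')\bmod2$. The last two terms of the exponent become
$-\frac12\Delta(w')+\frac12[n]$. Separating even and odd $\Delta(w')$ and using
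Lemma \ref{triangles}, we find
$$
\rH_{c_1,0}(q)=q^{\frac18c_1^2+\frac32c_1+4}
\Big(q^{\frac12[c_1/2]}\rA_0(q^2)+q^{\frac12[c_1/2+1]}\rA_1(q^2)\Big).
$$

\begin{proof}[Proof of Theorem \ref{intro}]
Parts i) and ii) are Examples 2 and 3. Part iii) is Lemma \ref{gerbe} with $d=2$
and $\PP'=\PP^2$: a rank 2 sheaf of type $\lambda$ corresponds to a sheaf on
$\PP^2$ with first Chern class $\frac{c_1}2+\lambda$, which forces $c_1$ to be
even.

We turn to iv). By Lemma \ref{stab}, a strictly semistable rank 2 locally free
sheaf has $c_1=2r$ even. This excludes such sheaves in i) and ii). After passing
to $\PP^2$ by Lemma \ref{gerbe}, it also excludes them in iii).

After the stated substitutions, each series is a constant times a power of $q$
times $\sum_{l\geq1}H(hl-1)q^{l-1/h}$, with $h=8$ in i), ii) and $h=4$ in iii).
Let $q=e^{2\pi i\tau}$ and $y=\operatorname{Im}\tau>0$. Zagier's theorem
\cite{Zag,HZ} states that
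$$
Z(\tau)=-\frac1{12}+\sum_{\Delta>0}H(\Delta)q^\Delta
+\frac1{16\pi\sqrt y}\sum_{k\in\Z}q^{-k^2}
\int_1^\infty e^{-4\pi k^2ys}s^{-3/2}\,ds
$$
transforms under $\Gamma_0(4)$ like $\big(\sum_{k\in\Z}q^{k^2}\big)^3$. So it is a
non-holomorphic modular form of weight $\frac32$, whose holomorphic part consists
of the first two terms. By orthogonality of characters of $\Z/h$, our series is
the holomorphic part of
$$
\frac1h\sum_{j=0}^{h-1}e^{2\pi ij/h}\,Z\Big(\frac{\tau+j}h\Big),
$$
the average also used in \cite{HZ,GJK}. Each summand is a modular form of weight
$\frac32$ for $\Gamma(4h)$. Indeed, let
$\delta=\left(\begin{smallmatrix}1&j\\0&h\end{smallmatrix}\right)$ and let
$\gamma\in\Gamma(4h)$ have bottom row $(u,v)$. Then $\delta\gamma\delta^{-1}$
lies in $\Gamma_0(4)$ and has bottom row $(hu,v-ju)$. The two theta multipliers
are the quadratic residue symbols $\big(\frac uv\big)$ and
$\big(\frac{hu}{v-ju}\big)$, and these agree because $4h\mid u$ and
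$v\equiv1\bmod 4h$.
\end{proof}

\end{document}
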